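\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Wu--Yau theorem and negative $k$-Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all implications between the existence of K\"ahler metrics of negative $k$-Ricci curvature, $1\le k\le n$, on compact complex manifolds of dimension $n$. Each of these conditions is known to imply the one for $k=n$. We prove that the other $n-1$ are logically independent, even within a single deformation family. In particular, the Wu--Yau theorem has no analogue for any intermediate Ricci curvature. We also prove that negative holomorphic sectional curvature passes to all finite branched covers, while negative $k$-Ricci curvature, $1<k<n$, does not.
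\end{abstract}

\maketitle

\section{Introduction}
The $k$-Ricci curvatures $\Ric_k$ of an $n$-dimensional K\"ahler manifold were introduced by Ni \cite{Ni}. They interpolate between the holomorphic sectional curvature ($k=1$) and the Ricci curvature ($k=n$). For a given metric, the sign of one of them does not determine the sign of another. The situation changes when the manifold is compact and the metric may be replaced. Wu--Yau \cite{WY} and Tosatti--Yang \cite{TY} proved that $\Ric_1<0$ makes the canonical bundle ample, so that by \cite{Yau} some other K\"ahler metric has $\Ric_n<0$. Chu--Lee--Tam \cite{CLT} reached the same conclusion from $\Ric_k<0$ for any $k$ (see also \cite{LNZ}).

This leaves the question of whether a K\"ahler metric with $\Ric_k<0$ can always be traded for one with $\Ric_l<0$ when $l<n$. For $l<k$ one does not expect so, since for instance a manifold with ample canonical bundle may contain rational curves. For $k<l<n$, the theorems above suggest a positive answer. So does the hyperbolicity property that Ni deduced from $\Ric_k<0$, the degeneracy of all holomorphic maps from $\CC^k$, which becomes weaker as $k$ grows. To our knowledge, no case with $k<l<n$ had been decided.

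Our main theorem settles the question for all $k$, $l$ and $n$.

\begin{theorem}\label{mthm}
Let $n\ge2$. For every subset $S\subset\{1,\dots,n-1\}$ there is a projective manifold $X_S$ of dimension $n$ with the following properties.
\begin{enumerate}
\item $X_S$ has a K\"ahler metric with $\Ric_k<0$ for all $k\in\{1,\dots,n\}\setminus S$.
\item If $l\in S$, then $X_S$ has no hermitian metric with $\Ric_l<0$. If moreover $l\geq2$, it has none with $\Ric_l\le0$.
\end{enumerate}
The manifolds $X_S$ can be chosen to be deformation equivalent to one another.
\end{theorem}

Thus the set of all $k$ for which a compact $n$-dimensional manifold has a K\"ahler metric with $\Ric_k<0$ is either empty or contains $n$, and it obeys no other restriction. In particular, the answer to the question is affirmative if and only if $l=k$ or $l=n$.

The case $k=1$ has a simpler explanation, which rests on the following permanence property.

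\begin{theorem}\label{finite_thm}
Let $Y$ be a projective manifold with a K\"ahler metric of negative holomorphic sectional curvature, and let $f:X\to Y$ be a finite holomorphic map from a compact complex manifold. Then $X$ also has a K\"ahler metric of negative holomorphic sectional curvature.
\end{theorem}

The intermediate curvatures behave in the opposite way.

\begin{theorem}\label{double_thm}
Every projective manifold of dimension $n\ge3$ has a smooth branched double cover which admits no hermitian metric with $\Ric_l\le0$ for any $l$ with $1<l<n$.
\end{theorem}

The closest predecessors of Theorem \ref{finite_thm} concern fibrations whose base and fibers have negative holomorphic sectional curvature. For submersions, negatively curved metrics on the total space were constructed by Cheung \cite{Cheung} in the hermitian case and by Wan \cite{Wan} in the K\"ahler case. Broder--Gaussier \cite{BG} obtained hermitian metrics on certain fibered surfaces with nodal fibers. In Section \ref{alt} we give a second proof of Theorem \ref{finite_thm}, which extends the K\"ahler statement from submersions to arbitrary holomorphic maps.

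\section{Differential geometric background}\label{background}
Let $F$ be a hermitian holomorphic vector bundle on a complex manifold $X$. For $v\in T_pX$ and $e\in F_p$, we write $R^F(v,\bar v,e,\bar e)$ for its Chern curvature. In a holomorphic frame in which the first derivatives of the metric $h$ vanish at $p$,
\begin{equation*}
R^F(v,\bar v,e,\bar e)=-\sum\frac{\partial^2h_{\alpha\bar\beta}}{\partial z_i\partial\bar z_j}(p)\,v_i\bar v_je_\alpha\bar e_\beta .
\end{equation*}
For $F=TX$ we write $R^X$ or simply $R$.

By a {\it $k$-flag} we mean a pair $(v,V)$, where $V\subset T_pX$ is a complex subspace of dimension $k$ and $v\in V$ is a unit vector. With $e_1,\dots,e_k$ a unitary basis of $V$, we put
\begin{equation*}
\Ric(v,V)=\sum_{j=1}^kR(v,\bar v,e_j,\bar e_j).
\end{equation*}
The notation $\Ric_k<0$ (resp.\ $\le0$) means that this number is negative (resp.\ nonpositive) for all $k$-flags.

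If $X$ is holomorphically immersed in a K\"ahler manifold $Y$, with induced metric and second fundamental form $\II$, then the Gauss equation gives
\begin{equation}\label{gauss}
\Ric^X(v,V)=\Ric^Y(v,V)-\sum_{j=1}^k|\II(v,e_j)|^2 .
\end{equation}
If $Y$ has nonpositive bisectional curvature, then the choice $e_1=v$ shows that
\begin{equation}\label{bisec}
\Ric^Y(v,V)\le R^Y(v,\bar v,v,\bar v).
\end{equation}

All our non-existence statements come from the next lemma. It is a higher rank version of the degree obstruction that Demailly \cite{Demailly} used for the holomorphic sectional curvature.

\begin{lemma}\label{degree}
Let $C\subset X$ be a smooth compact curve, and let $T\subset TX|_C$ be a holomorphic subbundle of rank $l$ containing $TC$. If $X$ has a hermitian metric with $\Ric_l<0$ (resp.\ $\le0$), then $\deg T<0$ (resp.\ $\le0$).
\end{lemma}
\begin{proof}
Curvature decreases in holomorphic subbundles. Hence the curvature of $\det T$ in the direction of a unit vector $\tau\in T_pC$ is at most $\Ric(\tau,T_p)$. Now integrate over $C$.
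\end{proof}

We will use the following elementary fact several times.

\begin{lemma}\label{compact}
Let $a$ and $b$ be continuous real functions on a compact space. If $a\ge0$, and if $b<0$ on $\{a=0\}$, then $b-Aa<0$ for all large constants $A$.
\end{lemma}
\begin{proof}
The open sets $\{b-Aa<0\}$ increase with $A$ and cover the space.
\end{proof}

Now let $F$ be a hermitian holomorphic vector bundle on a K\"ahler manifold $(Y,\omega_Y)$. On the total space of $F$, with fiber variable $w$, we consider the closed form of Calabi type (cf.\ \cite{Calabi})
\begin{equation*}
\Omega_A=\omega_Y+\ddbar\left(|w|^2+A|w|^4\right).
\end{equation*}
At a point $y$ of the zero section, the tangent space is $T_yY\oplus F_y$, and we write its elements as $v=v'+v''$. There $\Omega_A$ is the direct sum metric, independently of $A$. In particular, $\Omega_A$ is a K\"ahler form near the zero section.

\begin{proposition}\label{bundle}
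Let $\mathcal K$ be a compact set of flags at points of the zero section. Assume that every $(v,V)\in\mathcal K$ with $v''=0$ satisfies
\begin{equation}\label{horizontal}
\sum_j\left(R^Y(v,\bar v,e_j',\bar e_j')+R^F(v,\bar v,e_j'',\bar e_j'')\right)<0 .
\end{equation}
Then, for all large $A$, the metric $\Omega_A$ has $\Ric(v,V)<0$ for all $(v,V)\in\mathcal K$.
\end{proposition}
\begin{proof}
Choose coordinates $z$ centered at $y$ in which $\omega_Y$ has a potential $\varphi=|z|^2+O(|z|^4)$, and choose a normal frame of $F$ at $y$. In terms of Euclidean norms, $\Omega_A$ has the potential
\begin{equation*}
\varphi(z)+|w|^2-R^F(z,\bar z,w,\bar w)+A|w|^4+O(|(z,w)|^5).
\end{equation*}
There are no cubic terms, so $R(v,\bar v,e,\bar e)$ is the value at the origin of $-\partial_v\partial_{\bar v}\partial_e\partial_{\bar e}$ applied to this potential. It follows that $\Ric(v,V)=b-Aa$, where $b$ is a continuous function of the flag which does not depend on $A$, and
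\begin{equation*}
a=2\sum_j\left(|v''|^2|e_j''|^2+|\langle v'',e_j''\rangle|^2\right)\ge4|v''|^4 .
\end{equation*}
If $a=0$, then $v''=0$, and $b$ is the left hand side of \eqref{horizontal}. Lemma \ref{compact} applies.
\end{proof}

\section{Proof of Theorem \ref{mthm}}
The manifold $X_S$ will map to a product of curves, and the map will be an immersion away from one curve for each $l\in S$. For $l\ge2$, the kernel of the differential along that curve will be a positive bundle of rank $l-1$. Its degree is chosen so that the curvature is positive on an $l$-flag but negative on flags of every other dimension. The use of general complete intersections in a product goes back to Bogomolov's construction of manifolds with ample cotangent bundle (see \cite{Debarre}).

We need complete intersections with prescribed tangent directions along a curve. Recall that among all $a\times b$ matrices, those of less than maximal rank have codimension $|a-b|+1$.

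\begin{lemma}\label{bertini}
Let $W$ be a projective manifold of dimension $d+c$, where $c,d\geq1$, and let $H$ be a very ample line bundle on $W$. Let $\Gamma\subset W$ be a disjoint union of smooth compact curves. Let $T\subset TW|_\Gamma$ be a subbundle which contains $T\Gamma$ and has rank less than $d$ on each component. Denote by $\Sigma_m$ the space of those $s\in H^0(W,H^m)^{\oplus c}$ that vanish on $\Gamma$ and satisfy $ds|_T=0$. For all large $m$, the following holds, with $H^m$ locally trivialized.
\begin{enumerate}
\item For $p\notin\Gamma$, the $1$-jet at $p$ of $s\in\Sigma_m$ can be prescribed arbitrarily.
\item For $p\in\Gamma$, the $1$-jet at $p$ of $ds$, as a section of $\Hom(TW|_\Gamma/T,\CC^c)$ over $\Gamma$, can be prescribed arbitrarily.
\item A general $s\in\Sigma_m$ vanishes transversally along a $d$-dimensional manifold $X$, with $\Gamma\subset X$ and $T\subset TX|_\Gamma$.
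\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the coherent ideal sheaf of functions $g$ with $g|_\Gamma=0$ and $dg|_T=0$. For large $m$, the sheaf $\mathcal I\otimes H^{m-1}$ is globally generated. The sections of $H$ generate $1$-jets, so $H^0(\mathcal I\otimes H^m)$ surjects onto $\mathcal I/\mathfrak m_p^2\mathcal I$ for every $p$. This gives (1). It also gives (2), since $g\mapsto dg$ is an $\mathcal O_W$-linear surjection of $\mathcal I$ onto $(TW|_\Gamma/T)^*$.

For $p\notin\Gamma$, the $s$ with $s(p)=0$ and $ds_p$ not surjective have codimension $c+d+1>\dim W$. For $p\in\Gamma$, the $s$ with $ds_p$ not surjective have codimension $d-\dim T_p+1\ge2>\dim\Gamma$. A general $s$ therefore lies in none of these sets, which proves (3).
\end{proof}

The rest of the proof consists of five steps.

Step 1. We construct the ambient manifold, which does not depend on $S$. Put $q=(3n)!$. Let $C$ be a connected cyclic unramified cover of degree $q$ of a curve of genus two, and let $\sigma$ generate the deck group. Then $\deg TC=-2q$. We give $C$ the hyperbolic metric with $R^C(u,\bar u,u,\bar u)=-|u|^4$, for which $\sigma$ is an isometry.

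Let $Y=C^{2n}$, with the product metric $\omega_Y$. Its curvature is
\begin{equation}\label{product}
R^Y(v,\bar v,e,\bar e)=-\sum_{\nu=1}^{2n}|v_\nu|^2|e_\nu|^2 .
\end{equation}
By \eqref{bisec}, $Y$ has $\Ric_k<0$ for all $k$. The curves
\begin{equation*}
\Delta_l=\{(x,\dots,x,\sigma^lx):x\in C\}\subset Y,\qquad 2\le l\le n-1,
\end{equation*}
are pairwise disjoint. We fix a point $y_0\in Y$ which lies on none of them.

For $2\le l\le n-1$, put $\lambda_l=3/(3l-4)$. These numbers satisfy
\begin{equation}\label{lambda}
(l-2)\lambda_l<1<(l-1)\lambda_l<2 .
\end{equation}
Let $L_l$ be a line bundle on $C$ whose degree is the integer $2q\lambda_l$. We give it a metric of constant curvature, so that $R^{L_l}(u,\bar u,e,\bar e)=\lambda_l|u|^2|e|^2$. Let $N_l$ be the pull-back of $L_l^{\oplus(l-1)}$ by the first projection $Y\to C$. Let $F=\bigoplus_lN_l$ be the orthogonal sum, $h$ its metric, and $r$ its rank. (If $n=2$, then $F=0$.)

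Let $P\to Y$ be the bundle of lines in $\mathcal O_Y\oplus F$. It contains the total space of $F$ as an open subset, and we identify $Y$ with the zero section. Let $E$ be an elliptic curve with a flat metric $\omega_E$. We put
\begin{equation*}
W=P\times E,
\end{equation*}
and we fix a very ample line bundle $H$ on $W$. Let $\pi:W\to Y$ be the projection and $\mathcal V=\ker d\pi$. Thus $\dim W=2n+r+1$, and $\mathcal V$ has rank $r+1$.

We define disjoint curves $C_l\subset W$ and subbundles $T_l\subset TW|_{C_l}$ of rank $l$ by
\begin{align*}
C_1&=\{y_0\}\times E, & T_1&=TC_1,\\
C_l&=\Delta_l\times\{0\}, & T_l&=TC_l\oplus N_l|_{\Delta_l}\qquad(2\le l\le n-1).
\end{align*}
Here $N_l$ consists of directions along the fibers of $F$.

Step 2. Given $S$, we apply Lemma \ref{bertini} with $d=n$, $c=n+r+1$, $\Gamma=\bigcup_{l\in S}C_l$ and $T|_{C_l}=T_l$. We use one large value of $m$ for all $S$. Let $X=X_S$ be the zero set of a general $s\in\Sigma_m$. It is connected, being a complete intersection of ample divisors. The transversal elements of $H^0(W,H^m)^{\oplus c}$ form a Zariski open, hence connected, set. Therefore all the $X_S$ are deformation equivalent.

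Let $f=\pi|_X$. We claim that, for general $s$,
\begin{equation}\label{kernel}
\ker df_p=
\begin{cases}
0&\text{if }p\notin\Gamma,\\
T_pC_1&\text{if }p\in C_1,\ 1\in S,\\
(N_l)_{f(p)}&\text{if }p\in C_l,\ l\in S,\ l\ge2.
\end{cases}
\end{equation}
For $p\notin\Gamma$, the $s$ such that $s(p)=0$ and $ds_p$ is not injective on $\mathcal V_p$ have codimension $c+(n+1)>\dim W$. For $p\in\Gamma$, the image of $\mathcal V_p$ in $T_pW/T_p$ has dimension at most $r+1$, and the $s$ for which $ds_p$ is not injective on it have codimension at least $n+1>\dim\Gamma$. A general $s$ avoids all these sets. Then $\ker df_p$ is zero off $\Gamma$ and equals $\mathcal V_p\cap T_p$ on $\Gamma$, which is \eqref{kernel}.

Let $\Gamma'$ be the union of the $C_l$ with $l\in S$ and $l\ge2$. By \eqref{kernel}, the projection
\begin{equation*}
\iota:X\setminus\Gamma'\to Y\times E
\end{equation*}
is an immersion. If $1\in S$, we need one more property of the general $s$. Let $\II$ be the second fundamental form of $\iota$ for any of the metrics $\omega_Y+\eps\omega_E$, $\eps>0$. We claim that
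\begin{equation}\label{second}
\II(\tau,e)\ne0\quad\text{for }p\in C_1,\quad 0\ne\tau\in T_pC_1,\quad e\in T_pX\setminus T_pC_1 .
\end{equation}

The bundle $TW|_{C_1}/TC_1$ is trivial with fiber $U=T_{y_0}Y\oplus F_{y_0}$. In a coordinate $t$ on $C_1$ centered at $p$, the differential $ds$ is a family of linear maps $\alpha(t):U\to\CC^c$, and $TX|_{C_1}=\ker\alpha\oplus TC_1$. We already know that $\alpha(0)$ is surjective and is injective on $F_{y_0}$. The derivative $\dot\alpha(0)$ induces a map
\begin{equation*}
\beta:\ker\alpha(0)\to\CC^c/\alpha(0)(F_{y_0})
\end{equation*}
from a space of dimension $n-1$ to one of dimension $n+1$. By Lemma \ref{bertini}(2), the $s$ for which $\beta$ is not injective have codimension $3$. So for general $s$, the map $\beta$ is injective at every $p\in C_1$.

Since $\iota(C_1)$ is totally geodesic, $\II(\tau,\tau)=0$. It thus suffices to prove \eqref{second} for $0\ne e\in\ker\alpha(0)$. Extend $e$ to a holomorphic section $e(t)$ of $\ker\alpha(t)$. The connection of $Y\times E$ is trivial along $\iota(C_1)$. If $\II(\tau,e)=0$, it follows that $d\pi(\dot e(0))\in d\pi(\ker\alpha(0))$, that is, $\dot e(0)\in\ker\alpha(0)+F_{y_0}$. Differentiating $\alpha(t)e(t)=0$ then gives
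\begin{equation*}
\dot\alpha(0)e=-\alpha(0)\dot e(0)\in\alpha(0)(F_{y_0}).
\end{equation*}
This contradicts the injectivity of $\beta$, and \eqref{second} is proved.

Step 3. For $l\in S$, we have $TC_l\subset T_l\subset TX|_{C_l}$. Clearly $\deg T_1=0$. For $l\ge2$, \eqref{lambda} gives
\begin{equation*}
\deg T_l=2q\left((l-1)\lambda_l-1\right)>0 .
\end{equation*}
Part (2) of the theorem now follows from Lemma \ref{degree}.

Step 4. We construct a model for the metric near $\Gamma'$. Call a $k$-flag $(v,V)$ of the total space of $F$ {\it admissible} if, for some $l\neq k$ with $2\le l\le n-1$, it is based at a point $y\in\Delta_l$ and
\begin{equation*}
V\subset T_yY\oplus(N_l)_y .
\end{equation*}
The admissible flags form a compact set.

Let $\rho$ be a smooth function on $Y$ which agrees near each $\Delta_l$ with the squared distance to $\Delta_l$. Along $\Delta_l$, its Levi form $\mathcal L$ is semipositive with kernel $T\Delta_l$. We give $F$ the metric $e^{B\rho}h$, which coincides with $h$ over the curves $\Delta_l$.

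\begin{lemma}\label{model}
There are constants $B$ and $A$ such that $\Omega_A$ has $\Ric(v,V)<0$ for all admissible flags.
\end{lemma}
\begin{proof}
By Proposition \ref{bundle}, it suffices to find $B$ such that \eqref{horizontal} holds for all admissible flags with $v''=0$. For such a flag, put $\mu=\sum_j|e_j''|^2$. The left hand side of \eqref{horizontal} equals $b-B\mu\mathcal L(v)$, where $b$ is its value for the metric $h$. By Lemma \ref{compact}, we only have to show that $b<0$ when $\mu=0$ or $v\in T\Delta_l$.

If $\mu=0$, then $V\subset T_yY$ and $b=\Ric^Y(v,V)<0$.

If $v\in T\Delta_l$, then each component of $v$ has squared length $1/(2n)$. By \eqref{product} and the definition of $N_l$,
\begin{equation*}
2n\,b=-\sum_j|e_j'|^2+\lambda_l\sum_j|e_j''|^2=-(k-\mu)+\lambda_l\mu .
\end{equation*}
This is an increasing function of $\mu$. The number $\mu$ is the trace of the product of the orthogonal projections onto $V$ and onto $(N_l)_y$, so $\mu\le l-1$. Taking $e_1=v$, we also see that $\mu\le k-1$. We now use \eqref{lambda}. If $k<l$, then
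\begin{equation*}
2n\,b\le-1+(k-1)\lambda_l\le-1+(l-2)\lambda_l<0 .
\end{equation*}
If $k>l$, then
\begin{equation*}
2n\,b\le-(k-l+1)+(l-1)\lambda_l\le-2+(l-1)\lambda_l<0 .\qedhere
\end{equation*}
\end{proof}

Step 5. Fix $A$ and $B$ as in Lemma \ref{model}. Let $\zeta$ be a coordinate on $E$ centered at $0$ with $\omega_E=\ddbar|\zeta|^2$. Choose a smooth function $\chi$ on $X$ which equals $1$ on an open neighborhood $G$ of $\Gamma'$. We take its support so close to $\Gamma'$ that it misses $C_1$ and that $w$ and $\zeta$ are defined near it. Omitting pull-backs from the notation, we define a closed form on $X$ by
\begin{equation*}
\omega_\eps=\omega_Y+\eps\omega_E+\ddbar\left(\chi\cdot(\eps|w|^2+A\eps^2|w|^4)\right).
\end{equation*}
Let $k\notin S$. We show that $\omega_\eps$ is a K\"ahler form with $\Ric_k<0$ for all small $\eps>0$. As there are only finitely many $k$, this will prove part (1) of the theorem.

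First, on $X\setminus\supp\chi$, the form $\omega_\eps$ is induced by the immersion $\iota$ into a product of nonpositive bisectional curvature. Let $(v,V)$ be a $k$-flag there. If $df(v)\neq0$, then $\Ric(v,V)<0$ by \eqref{gauss}, \eqref{bisec} and \eqref{product}. If $df(v)=0$, then \eqref{kernel} shows that $1\in S$ and that $v$ is tangent to $C_1$. In this case $k\ge2$, so $V$ contains a vector not tangent to $C_1$, and $\Ric(v,V)<0$ by \eqref{gauss}, \eqref{bisec} and \eqref{second}. This holds for every $\eps>0$.

Second, on compact subsets of $X\setminus\Gamma$, the forms $\omega_\eps$ converge smoothly to $f^*\omega_Y$. By \eqref{kernel} and \eqref{gauss}, the limit is a K\"ahler form with $\Ric_k<0$. So the claim holds on any such compact set when $\eps$ is small, in particular on $\supp\chi\setminus G$.

It remains to treat $G$. There $\omega_\eps$ is the pull-back of $\Omega=\Omega_A+\ddbar|\zeta|^2$ by the immersion
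\begin{equation*}
\Phi_\eps:G\to F\times\CC,\qquad(y,w,\zeta)\mapsto(y,\sqrt\eps\,w,\sqrt\eps\,\zeta).
\end{equation*}
For small $\eps$, the image lies in the region where $\Omega$ is positive. Hence $\omega_\eps$ is a K\"ahler form.

Suppose that there are $\eps_\nu\to0$ and $k$-flags of $\omega_{\eps_\nu}$ at points $p_\nu\in G$ on which $\Ric\ge0$. We may assume that $p_\nu$ converges to a point $p$. By the second case above, $p\in C_l$ for some $l\in S$ with $l\ge2$. By \eqref{gauss}, the images of these flags under $\Phi_{\eps_\nu}$ have $\Ric\ge0$ with respect to $\Omega$. A subsequence of the images converges to a $k$-flag $(v,V)$ at $(f(p),0,0)$ with $\Ric(v,V)\ge0$.

Let $\eta\in V$. Then $\eta=\lim d\Phi_{\eps_\nu}(\xi_\nu)$ for some vectors $\xi_\nu\in T_{p_\nu}X$. In a local trivialization of $F$, write $\xi_\nu=(\xi_\nu',\xi_\nu'',\xi_\nu''')$ according to the variables $(y,w,\zeta)$, and similarly for $\eta$. Then
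\begin{equation*}
(\xi_\nu',\sqrt{\eps_\nu}\,\xi_\nu'',\sqrt{\eps_\nu}\,\xi_\nu''')\to(\eta',\eta'',\eta'''),
\qquad\text{so}\qquad
\sqrt{\eps_\nu}\,\xi_\nu\to(0,\eta'',\eta''').
\end{equation*}
The last vector is tangent to $X$ at $p$ and lies in $\ker df_p$. By \eqref{kernel}, we have $\eta''\in(N_l)_{f(p)}$ and $\eta'''=0$.

Thus $V\subset T_{f(p)}Y\oplus(N_l)_{f(p)}$. Moreover $k\ne l$, because $k\notin S$ and $l\in S$. So $(v,V)$ is an admissible flag of the totally geodesic factor $F\times\{0\}$, and Lemma \ref{model} gives $\Ric(v,V)<0$. This contradiction completes the proof of Theorem \ref{mthm}.\qed

\section{Proofs of Theorems \ref{finite_thm} and \ref{double_thm}}
\subsection{Finite maps: Proof of Theorem \ref{finite_thm}}
Let $H$ be an ample line bundle on $Y$. Since $f$ is finite, $f^*H$ is ample. For large $m$ there are sections $s_0,\dots,s_r$ of $f^*H^m$ which embed $X$ in $\mathbb P^r$. They also define an embedding $\Phi$ of $X$ in the total space of $F=(H^m)^{\oplus(r+1)}$, lying over $f$.

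Give $F$ any hermitian metric, and let $\mathcal K$ be the set of all $1$-flags along the zero section. For these flags, \eqref{horizontal} says precisely that $Y$ has negative holomorphic sectional curvature. By Proposition \ref{bundle}, some $\Omega_A$ has negative holomorphic sectional curvature along the zero section, and hence on a neighborhood of it. After multiplying the $s_j$ by a small constant, we may assume that $\Phi(X)$ lies in this neighborhood. By \eqref{gauss}, $\Phi^*\Omega_A$ is the required metric.\qed

\subsection{Double covers: Proof of Theorem \ref{double_thm}}
We use the splitting of the tangent bundle of a double cover along its ramification divisor. The related fact that ramified covers need not preserve nefness of the cotangent bundle was shown by Wang \cite{Wang}.

Let $Y$ be the given manifold, $H$ a very ample line bundle on it, and $C\subset Y$ a smooth compact curve. A vector bundle on a curve has a full flag of subbundles, so we can choose
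\begin{equation*}
TC=T_1\subset T_2\subset\dots\subset T_{n-2}\subset TY|_C
\end{equation*}
with $T_j$ of rank $j$. Apply Lemma \ref{bertini} with $c=1$, $d=n-1$ and $T=T_{n-2}$. For every large $m$, we obtain $s\in H^0(Y,H^{2m})$ whose divisor $D$ is smooth, contains $C$, and satisfies $T_{n-2}\subset TD|_C$.

The hypersurface $X=\{w^2=s\}$ in the total space of $H^m$ is a smooth double cover of $Y$. It meets the zero section in $D$, and $TX|_D=TD\oplus H^m|_D$. For $1<l<n$, the bundle $T_{l-1}\oplus H^m|_C$ is therefore a subbundle of $TX|_C$ of rank $l$ which contains $TC$. Its degree is $\deg T_{l-1}+m\,H.C$, which is positive for all these $l$ once $m$ is large. Lemma \ref{degree} finishes the proof.\qed

\section{An alternative approach}\label{alt}
For $k=1$, the curvature condition can be written as an inequality which is linear in the metric. This is a form of the theorem of Grauert--Reckziegel and Wu on sums of negatively curved metrics (see \cite{Wu}). It leads to a proof of Theorem \ref{finite_thm} which needs no projectivity and allows fibers of positive dimension.

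\subsection{Curvature as a function on $2$-jets}
Let $\theta=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ be a smooth real $(1,1)$-form on $X$. For a holomorphic germ $\gamma:(\CC,0)\to X$, put
\begin{equation*}
Q_\theta(\gamma)=\frac{\partial^2}{\partial t\,\partial\bar t}\Big|_{t=0}\sum g_{j\bar k}(\gamma(t))\,\dot\gamma_j(t)\overline{\dot\gamma_k(t)} .
\end{equation*}
This number is linear in $\theta$. It depends only on the $2$-jet of $\gamma$, that is, on $\gamma(0)$, $v=\dot\gamma(0)$ and $\xi=\ddot\gamma(0)$. We call the jet {\it nonzero} if $(v,\xi)\ne(0,0)$.

If $\theta$ is a metric with Christoffel symbols $\Gamma$, then completing the square gives
\begin{equation*}
Q_\theta(\gamma)=|\xi+\Gamma(v,v)|^2-R(v,\bar v,v,\bar v).
\end{equation*}
For any $\theta$ and $v=0$, we have $Q_\theta(\gamma)=\sum g_{j\bar k}\xi_j\bar\xi_k$. Hence $Q_\theta>0$ on all nonzero $2$-jets if and only if $\theta$ is a metric of negative holomorphic sectional curvature.

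The substitution $t\mapsto\lambda t$ multiplies $Q_\theta$ by $|\lambda|^4$. We may therefore normalize jets by $|v|^4+|\xi+\Gamma(v,v)|^2=1$ for a fixed background metric. The normalized jets over a compact set form a compact space, so Lemma \ref{compact} applies to them, with the signs reversed. Finally, for a function $u$, the number $Q_{\ddbar u}(\gamma)$ is four times the Taylor coefficient of $t^2\bar t^2$ in $u\circ\gamma$.

\subsection{Maps with singular fibers}
We say that a $2$-jet $\gamma$ {\it lies in} a reduced analytic subset $Z\subset X$ if $g\circ\gamma=O(t^3)$ for every germ $g$ in the ideal of $Z$ at $\gamma(0)$.

\begin{theorem}\label{fiber_thm}
Let $f$ be a holomorphic map from a compact complex manifold $X$ to a K\"ahler manifold $(Y,\omega_Y)$ of negative holomorphic sectional curvature. Let $\theta$ be a closed real $(1,1)$-form on $X$. Assume that for every reduced fiber $Z$ of $f$ there is a smooth real function $u$ on $X$ such that $Q_{\theta+\ddbar u}>0$ on all nonzero $2$-jets lying in $Z$. Then, for all large $A$, the class $[\theta]+Af^*[\omega_Y]$ contains a K\"ahler metric of negative holomorphic sectional curvature.
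\end{theorem}

For a smooth fiber $Z$, the assumption says that $\theta+\ddbar u$ restricts to a K\"ahler metric of negative holomorphic sectional curvature on $Z$. No nonzero $2$-jet lies in a finite set, so Theorem \ref{finite_thm} follows by taking $\theta=0$.

\begin{proof}
Fix a fiber $Z$ and the corresponding function $u$. Cover $X$ by finitely many open sets $U_\alpha$ on which the ideal of $Z$ has generators $g_{\alpha j}$, and take a subordinate partition of unity $\chi_\alpha$. Put
\begin{equation*}
u_1=\sum_{\alpha,j}\chi_\alpha|g_{\alpha j}|^2,\qquad u_2=\sum_{\alpha,j}\chi_\alpha|g_{\alpha j}|^4 .
\end{equation*}
For $\gamma(0)=p\in Z$, write $g_{\alpha j}\circ\gamma=a_{\alpha j}t+b_{\alpha j}t^2+O(t^3)$. Then
\begin{equation*}
Q_{\ddbar u_2}(\gamma)=4\sum\chi_\alpha(p)|a_{\alpha j}|^4 .
\end{equation*}
If this vanishes, then all the $a_{\alpha j}$ vanish, and
\begin{equation*}
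Q_{\ddbar u_1}(\gamma)=4\sum\chi_\alpha(p)|b_{\alpha j}|^2 .
\end{equation*}
If this vanishes too, then $\gamma$ lies in $Z$. Two applications of Lemma \ref{compact} give a function $u_Z=u+A_1u_1+A_2u_2$ with $Q_{\theta+\ddbar u_Z}>0$ on all nonzero $2$-jets based on $Z$. As $f$ is proper, the inequality persists on the preimage of a neighborhood of the point $f(Z)$.

Cover $f(X)$ by finitely many such neighborhoods, belonging to fibers $Z_\nu$. Let $\psi_\nu\geq0$ be smooth functions supported in them, with sum $1$ on $f(X)$, and put
\begin{equation*}
\theta'=\theta+\ddbar\sum_\nu(\psi_\nu\circ f)\,u_{Z_\nu}.
\end{equation*}
We have $Q_{f^*\omega_Y}(\gamma)=Q_{\omega_Y}(f\circ\gamma)\ge0$, with equality only if $f\circ\gamma=y+O(t^3)$, where $y=f(\gamma(0))$. In that case, the Taylor series of $\psi_\nu\circ f\circ\gamma-\psi_\nu(y)$ lies in the ideal $(t^3,\bar t^3)$. It does not affect the coefficient of $t^2\bar t^2$, so for a nonzero jet $\gamma$ of this kind,
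\begin{equation*}
Q_{\theta'}(\gamma)=\sum_\nu\psi_\nu(y)\,Q_{\theta+\ddbar u_{Z_\nu}}(\gamma)>0 .
\end{equation*}
By Lemma \ref{compact}, $Q_{\theta'+Af^*\omega_Y}>0$ on all nonzero $2$-jets when $A$ is large.
\end{proof}

\end{document}
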